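\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[On $\chi(M)$ and negative holomorphic sectional curvature]{On the Euler characteristic and negative holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler threefold of negative holomorphic sectional curvature has negative Euler characteristic, provided that its fundamental group has a linear representation with infinite image or fails to have Kazhdan's property (T). This extends a theorem of Bishop and Goldberg on surfaces, whose pointwise proof breaks down in dimension three. In higher dimensions, we obtain the expected sign when the fibers of the Albanese map have dimension at most two. The proofs combine a new lower bound for the Gauss-Bonnet integrand with harmonic maps and Hodge theory.
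\end{abstract}

\maketitle

\section{Introduction}
It is a basic problem of complex differential geometry to determine what the sign of the holomorphic sectional curvature says about the Chern classes of a compact K\"ahler manifold $M$. For the first Chern class and negative curvature, the answer is known: the canonical line bundle $K_M$ is ample. This was proven by Heier, Lu and Wong \cite{HLW} for projective threefolds, and by Wu-Yau \cite{WY} and Tosatti-Yang \cite{TY} in general. According to the recent preprints \cite{OAI} and \cite{QT}, ampleness follows already from Brody hyperbolicity.\par
Much less is known about the top Chern class, i.e., about the topological Euler characteristic $\chi(M)$. In complex dimension two, Bishop and Goldberg \cite{BG} showed in 1964 that the Gauss-Bonnet integrand is positive at every point. Their theorem is the key to the direct proof of ampleness for surfaces in \cite[Section 5.2]{HLW}, and the introduction of \cite{HLW} names the missing knowledge of Chern numbers as an obstacle in higher dimension. For a threefold, ampleness and Yau's inequality \cite{Yau} give $c_1^3<0$ and $c_1c_2<0$. They do not involve the remaining Chern number $c_3=\chi(M)$, and the Gauss-Bonnet integrand can now have either sign (see Section \ref{pointwise}).\par
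Our main result determines the sign of $c_3$ under a hypothesis on the fundamental group alone.

\begin{theorem}\label{mthm}
Let $M$ be a compact complex threefold with a K\"ahler metric of negative holomorphic sectional curvature. Assume that one of the following holds.
\begin{enumerate}
\item There is a representation $\pi_1(M)\to GL_r(\CC)$ with infinite image.
\item The group $\pi_1(M)$ does not have Kazhdan's property \textup{(T)}.
\end{enumerate}
Then $\chi(M)<0$.
\end{theorem}

For instance, the theorem applies when a finite unramified cover of $M$ has positive first Betti number, or when $\pi_1(M)$ has an infinite amenable quotient. It falls short of a complete answer for threefolds: we do not know the sign of $\chi(M)$ when $\pi_1(M)$ is finite, or is an infinite group with property (T) all of whose linear representations have finite image.\par
The inequality $(-1)^{n}\chi(M)\geq 0$, where $n=\dim M$, was previously known under assumptions of a different kind. It holds when the cotangent bundle is nef, in particular when the \emph{bisectional} curvature is semi-negative \cite{DPS}. It also holds when $M$ is K\"ahler hyperbolic \cite{Gromov}. The work closest to ours is that of Deng and Wang \cite{DW}, which builds on \cite{LMW} and \cite{AW}. They prove the inequality for projective manifolds with a linear representation of $\pi_1(M)$ that has infinite image on the normalization of \emph{every} subvariety of positive dimension. In Theorem \ref{mthm}, nothing is assumed about subvarieties, and $M$ may be covered by simply connected surfaces.\par
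In higher dimensions, our method needs a stronger hypothesis.

\begin{theorem}\label{alb_thm}
Let $M$ be a compact complex manifold of dimension $n\geq 3$ with a K\"ahler metric of negative holomorphic sectional curvature. If all fibers of the Albanese map of $M$ have dimension at most two, then $(-1)^n\chi(M)>0$.
\end{theorem}

With no hypothesis on the fundamental group, we have the following version of the Bishop-Goldberg theorem with singularities and coefficients.

\begin{theorem}\label{perv_thm}
Let $M$ be a compact complex manifold with a K\"ahler metric of negative holomorphic sectional curvature. Then every non-zero perverse sheaf on $M$ whose support has dimension at most two has positive Euler characteristic.
\end{theorem}

The main new tool is Proposition \ref{key}. It says that, in dimension three, the Gauss-Bonnet integrand acquires the expected sign once a sufficiently large second fundamental form is added to the curvature. This reduces case (2) of Theorem \ref{mthm} to case (1). In case (1), we use two ideas from the literature: the division into non-archimedean and Hodge theoretic representations, as in \cite{BKT}, and the degeneration of Lagrangian cycles by multivalued one-forms, as in \cite{DW}.

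\section{Differential geometric background}\label{background}
Let $\omega=\sqrt{-1}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j$ be a K\"ahler form on an $n$-dimensional complex manifold. It will be convenient to work with the negative of its curvature tensor,
\begin{equation}\label{curv}
A_{i\bar jk\bar l}=\frac{\partial^2 g_{i\bar j}}{\partial z_k\partial\bar z_l}-\sum_{p,q}g^{p\bar q}\frac{\partial g_{i\bar q}}{\partial z_k}\frac{\partial g_{p\bar j}}{\partial\bar z_l}.
\end{equation}
It is symmetric in $i,k$ and in $j,l$, so it is the same thing as a hermitian form
\begin{equation*}
A(X)=\sum A_{i\bar jk\bar l}X_{ik}\overline{X_{jl}}
\end{equation*}
on symmetric matrices $X$. We refer to any such form as a \emph{tensor} on $\CC^n$, and put $\tr A=\sum_{i,k}A_{i\bar ik\bar k}$. We call $A$ \emph{$H$-positive} if $A(v\otimes v)>0$ for all $v\neq 0$. For the tensor \eqref{curv}, this means that the holomorphic sectional curvature is negative. We call $A$ \emph{semidefinite} if $A(X)\geq 0$ for all $X$. By the Gauss equation, passing to a complex submanifold adds a semidefinite tensor to the restriction of $A$, and hence preserves $H$-positivity.\par
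The top Chern form of the cotangent bundle is
\begin{equation}\label{chern}
c_n(T^*,\omega)=\frac{P_n(A)}{(2\pi)^n\det(g_{i\bar j})}\prod_{a=1}^n\sqrt{-1}\,dz_a\wedge d\bar z_a,
\end{equation}
where
\begin{equation*}
P_n(A)=\frac1{n!}\sum_{i,j,k,l\in S_n}\operatorname{sgn}(ijkl)\prod_{a=1}^nA_{i(a)\overline{j(a)}k(a)\overline{l(a)}}.
\end{equation*}
A change of basis with determinant $\delta$ multiplies $P_n(A)$ by $|\delta|^4$. On a compact manifold $M$, the integral of \eqref{chern} is $(-1)^n\chi(M)$.\par
We will use a probabilistic description of $P_n$. If $A$ is semidefinite, let $Z$ be a centered complex Gaussian symmetric matrix with $\EE(Z_{ik}\overline{Z_{jl}})=A_{i\bar jk\bar l}$. Wick's formula gives $P_n(A)=\EE|\det Z|^2$. It also shows that the expectation of any polynomial in $Z,\bar Z$ is a polynomial in $A$. We use the latter polynomial to define a linear functional $\EE_A$ for every tensor $A$. For a symmetric matrix $S$, put
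\begin{equation*}
F_n(A,S)=\EE_A|\det(S+Z)|^2.
\end{equation*}
If $Q$ is semidefinite and $S$ is Gaussian with covariance $Q$, then
\begin{equation}\label{average}
P_n(A+Q)=\EE\,F_n(A,S).
\end{equation}
For semidefinite $A$, this holds because covariances of independent Gaussians add. Both sides are polynomials in $A$, so it holds for all $A$.\par
Let $dv$ be the invariant probability measure on the unit sphere of $\CC^n$. Berger's averaging formula \cite{Berger} reads
\begin{equation}\label{berger}
\int A(v\otimes v)\,dv=\frac{2\tr A}{n(n+1)}.
\end{equation}
It yields the following normal form, which is an instance of operator scaling (compare \cite{Finski}).

\begin{lemma}\label{normal}
Let $A$ be $H$-positive. After a change of basis of determinant one, $\sum_kA_{i\bar jk\bar k}=\lambda\delta_{ij}$ for some $\lambda>0$.
\end{lemma}
\begin{proof}
By \eqref{berger}, the function $\gamma\mapsto\tr(\gamma^*A)$ on $SL_n(\CC)$ is bounded below by a positive multiple of $\int|\gamma v|^4dv$. Therefore it attains its minimum. The vanishing of its derivative there, in the direction of all traceless hermitian matrices, is the assertion.
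\end{proof}

The next lemma sharpens the pointwise inequality $P_2(A)>0$ of \cite{BG}. We write $|S|^2=\sum|S_{ik}|^2$.

\begin{lemma}\label{two}
Let $A$ range over a compact set of $H$-positive tensors on $\CC^2$. Then $P_2(A)>0$, and there is a constant $c>0$ such that, for all symmetric $S$,
\begin{equation*}
F_2(A,S)\geq c\,(1+|S|^2+|\det S|^2).
\end{equation*}
\end{lemma}
\begin{proof}
We claim that every $H$-positive $A$ satisfies $P_2(A)>0$ and
\begin{equation}\label{claim}
\tfrac56|\det X|^2+A(X)+\tfrac45P_2(A)\geq 0
\end{equation}
for all symmetric $X$. Both statements are invariant under changes of basis whose determinant has modulus one. We apply Lemma \ref{normal} and then make a unitary change such that the first basis vector maximizes $A(v\otimes v)$ on the unit sphere. Then $A_{1\bar11\bar2}=0$. The normal form gives $A_{1\bar22\bar2}=0$ and $A_{1\bar11\bar1}=A_{2\bar22\bar2}=:h$. After rotating the second basis vector, $\mu:=A_{1\bar21\bar2}$ is real. Put $b=A_{1\bar12\bar2}$ and $(a_1,a_2,a_3)=(h+\mu,h-\mu,2b)$, and write
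\begin{equation*}
X=\begin{pmatrix}x_1+\sqrt{-1}\,x_2&\sqrt{-1}\,x_3\\ \sqrt{-1}\,x_3&x_1-\sqrt{-1}\,x_2\end{pmatrix}.
\end{equation*}
Then
\begin{equation*}
\det X=\sum x_i^2,\qquad A(X)=2\sum a_i|x_i|^2,\qquad P_2(A)=h^2+\mu^2+2b^2=\tfrac12\sum a_i^2.
\end{equation*}
Permutations of $x=(1,\sqrt{-1},0)$ give matrices of rank one. Thus $a_i+a_j>0$ for $i\neq j$, and in particular $P_2(A)>0$. If no $a_i$ is negative, \eqref{claim} is clear. If, say, $a_1=-a<0$, then $a_2,a_3>a$. Hence $P_2(A)\geq\frac32a^2$ and
\begin{equation*}
A(X)\geq 2a(|x_2|^2+|x_3|^2-|x_1|^2)\geq-2a|\det X|\geq-\tfrac56|\det X|^2-\tfrac65a^2.
\end{equation*}
This proves \eqref{claim}.\par
Expanding the determinant, we find
\begin{equation*}
F_2(A,S)=|\det S|^2+A(\adj S)+P_2(A).
\end{equation*}
The adjugate $\adj S$ has the same norm and determinant as $S$. Choose $\varepsilon>0$ so small that, for all $A$ in the compact set, the tensor $A_\varepsilon(X)=A(X)-\varepsilon|X|^2$ is $H$-positive and $\frac45P_2(A_\varepsilon)\leq\frac9{10}P_2(A)$. Applying \eqref{claim} to $A_\varepsilon$ gives
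\begin{equation*}
F_2(A,S)\geq\tfrac16|\det S|^2+\varepsilon|S|^2+\tfrac1{10}P_2(A).\qedhere
\end{equation*}
\end{proof}

In dimension three, $P_3(A)$ may be negative for $H$-positive $A$. The following is our substitute for its positivity.

\begin{proposition}\label{key}
Let $A$ range over a compact set of $H$-positive tensors on $\CC^3$. There are constants $c,C>0$ such that, for all semidefinite $Q$,
\begin{equation*}
P_3(A+Q)\geq c\tr Q-C.
\end{equation*}
\end{proposition}
\begin{proof}
A Gaussian matrix $S$ with covariance $Q$ has $\EE|S|^2=\tr Q$. By \eqref{average}, it therefore suffices to prove that $F_3(A,S)\geq c|S|^2-C$ for all symmetric $S$.\par
We may enlarge the compact set so that it is invariant under $U(3)$. By Takagi's factorization, we may then assume $S=\diag(s_1,s_2,s)$ with $0\leq s_1,s_2\leq s$. Let $A',S',Z'$ be obtained by restricting all indices to $\{1,2\}$. Then
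\begin{equation*}
\det(S+Z)=s\det(S'+Z')+\det(\diag(s_1,s_2,0)+Z).
\end{equation*}
The two determinants on the right are polynomials in $Z$ of degree at most three. Their coefficients are bounded by a fixed multiple of $L$, where $L^2=1+s_1^2+s_2^2+s_1^2s_2^2$. The tensors $A'$ form a compact set of $H$-positive tensors. So Lemma \ref{two} gives constants $c_1,C_1>0$ with
\begin{equation*}
F_3(A,S)\geq s^2F_2(A',S')-C_1(s+1)L^2\geq\big(c_1s^2-C_1(s+1)\big)L^2.
\end{equation*}
If $s$ exceeds a suitable constant, the last expression is at least $c_1s^2/2\geq c_1|S|^2/6$. The remaining matrices $S$ form a bounded set.
\end{proof}

For subvarieties of period domains, we will need the case of semi-negative bisectional curvature. This is a special case of Griffiths' problem on the positivity of Chern forms. For the third Chern form and the method of proof, see \cite{Finski} and \cite{Wan}. We include the argument because we need a strict inequality.

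\begin{lemma}\label{three}
Let $A$ be an $H$-positive tensor on $\CC^3$ such that the hermitian matrix $\Phi(v)=(\sum_{k,l}A_{i\bar jk\bar l}v_k\bar v_l)_{i,j}$ is positive semidefinite for all $v$. Then $P_3(A)>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{normal} and scaling, we may assume $\sum_kA_{i\bar jk\bar k}=3\delta_{ij}$. The array $W_{i\bar jk\bar l}=A_{i\bar jk\bar l}-\delta_{ij}\delta_{kl}$ is then traceless in $i,j$ and in $k,l$. In the expansion of $P_3(A)$, only contractions without such a trace survive. This gives
\begin{equation*}
P_3(A)=6+\tfrac12|W|^2+\tfrac13(w_1+w_2),
\end{equation*}
where
\begin{equation*}
w_1=\sum W_{i\bar jp\bar q}W_{j\bar kq\bar r}W_{k\bar ir\bar p},\qquad w_2=\sum W_{i\bar jp\bar q}W_{j\bar kr\bar p}W_{k\bar iq\bar r}.
\end{equation*}
By the standard formula for the moments of $dv$,
\begin{equation*}
\int\tr(\Phi(v)-I)^2dv=\frac{|W|^2}{12},\qquad\int\tr(\Phi(v)-I)^3dv=\frac{w_1+w_2}{60}.
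\end{equation*}
Let $\sigma_1=3,\sigma_2,\sigma_3$ be the elementary symmetric functions of the eigenvalues of $\Phi(v)$. Substituting, we obtain
\begin{equation}\label{integral}
P_3(A)=6\int(\sigma_1^3-4\sigma_1\sigma_2+10\sigma_3)\,dv.
\end{equation}
Schur's inequality says that $\sigma_1^3-4\sigma_1\sigma_2+9\sigma_3\geq0$ for non-negative eigenvalues. Hence the integrand is non-negative. It vanishes only if $\sigma_3=0$ and $\sigma_1^2=4\sigma_2$, i.e., if the eigenvalues are $0,\frac32,\frac32$.\par
Suppose this happens for all unit vectors $v$. Then $A(v\otimes v)\leq\frac32$, while the mean value of $A(v\otimes v)$ is $\frac32$ by \eqref{berger}. So $A(v\otimes v)$ is constant on the sphere, and $A_{i\bar jk\bar l}=\frac34(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$. But then $\Phi(v)$ is invertible, a contradiction.
\end{proof}

Finally, let $V$ be a compact irreducible subvariety of dimension $d$ in a complex manifold $N$. The tangent bundle of the regular part $V_{\rm reg}$ extends to a subbundle $\hat T$ of the pullback of $TN$ to the Nash blow-up $\hat V$ of $V$. We put
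\begin{equation*}
e(V)=\int_{\hat V}c_d(\hat T^*).
\end{equation*}
Let $T^*_VN\subset T^*N$ be the conormal variety, i.e., the closure of the conormal bundle of $V_{\rm reg}$. It is the birational image of the annihilator of $\hat T$. By the excess intersection formula \cite[Section 6.3]{Fulton}, $e(V)$ is the intersection number of $T^*_VN$ with the zero section.

\begin{proposition}\label{mather}
Suppose that a hermitian metric on $N$ induces a K\"ahler metric of negative holomorphic sectional curvature on $V_{\rm reg}$. If $d\leq2$, then $e(V)>0$. The same holds if $d=3$ and the bisectional curvature of $V_{\rm reg}$ is semi-negative.
\end{proposition}
\begin{proof}
For $d=0$, we have $e(V)=1$. In general, $\hat T$ inherits a smooth hermitian metric from $TN$. Hence $e(V)$ is the integral over $V_{\rm reg}$ of the form \eqref{chern} of the induced metric. This form is positive: by definition if $d=1$, by Lemma \ref{two} if $d=2$, and by Lemma \ref{three} if $d=3$.
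\end{proof}

For curves, this is Demailly's inequality between the genus and the multiplicities of the singular branches \cite{Demailly}.

\section{Proof of Theorem \ref{mthm}}\label{proof_mthm}
By \cite{WY} and \cite{TY}, the manifold $M$ is projective and $K_M$ is ample. We use the following terminology, in any dimension $n$.

\begin{definition}
A \emph{multivalued one-form} on a projective manifold $M$ is a compact irreducible $n$-dimensional subvariety $\Gamma\subset T^*M$ other than the zero section. Its \emph{zero set} is its intersection with the zero section, viewed as a proper subvariety of $M$.
\end{definition}

Note that $\Gamma$ is finite over $M$. The proof has four steps. The first one reduces case (2) to case (1), and the other three treat case (1).\par
\medskip
Step 1. Assume that $\pi_1(M)$ does not have property (T) and that $\chi(M)\geq0$. We show that $\pi_1(M)$ has a linear representation with infinite image. We start from a theorem of Mok \cite{Mok} and Korevaar-Schoen \cite{KS}.

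\begin{theorem}
Let $M$ be a compact K\"ahler manifold whose fundamental group does not have property \textup{(T)}. Then there are an affine isometric action of $\pi_1(M)$ on a real Hilbert space $\cH$ and a non-constant equivariant pluriharmonic map $u$ from the universal cover $\tilde M$ to $\cH$.
\end{theorem}

The form $\theta=\partial u=\sum\theta_i\,dz_i$ is closed and holomorphic, with values in $\cH\otimes\CC$. Let $g$ be the given metric, $A$ its tensor \eqref{curv}, and $dV=\omega^3/6$. For $t>0$,
\begin{equation*}
(g_t)_{i\bar j}=g_{i\bar j}+t\langle\theta_i,\theta_j\rangle
\end{equation*}
defines a K\"ahler metric on $M$. Put $J_t=\det g_t/\det g$.\par
At a given point, choose normal coordinates for $g$ in which $\theta_1,\theta_2,\theta_3$ are mutually orthogonal. By \eqref{curv}, the tensor of $g_t$ at this point is $A+Q_t$, where $Q_t(X)=q_t(\sum X_{ik}\partial_k\theta_i)$ and
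\begin{align*}
q_t(w)&=t|w|^2-\sum_p\frac{t^2|\langle w,\theta_p\rangle|^2}{1+t|\theta_p|^2}
=t|w^\perp|^2+\sum_{\theta_p\neq0}\frac{t|\langle w,\theta_p\rangle|^2}{|\theta_p|^2(1+t|\theta_p|^2)}\\
&\geq t|w^\perp|^2+\sum_p\left|\frac{t\langle w,\theta_p\rangle}{1+t|\theta_p|^2}\right|^2.
\end{align*}
Here $w^\perp$ is the component of $w$ orthogonal to all $\theta_p$. In particular, $Q_t$ is semidefinite. Moreover,
\begin{equation*}
\tr Q_t=\sum_{i,k}q_t(\partial_k\theta_i),\qquad\partial_k\log J_t=\sum_i\frac{t\langle\partial_k\theta_i,\theta_i\rangle}{1+t|\theta_i|^2}.
\end{equation*}
With $\beta=\sum_{i,k}|(\partial_k\theta_i)^\perp|^2$, which is a well-defined function on $M$ independent of $t$, we obtain
\begin{equation}\label{trace}
\tr Q_t\geq t\beta+\tfrac13|\partial\log J_t|^2.
\end{equation}\par
We now compute $\chi(M)$ with the metric $g_t$. The components of $A$ in all unitary frames of $g$ form a compact set of $H$-positive tensors. So \eqref{chern} and Proposition \ref{key} give
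\begin{equation*}
0\geq-(2\pi)^3\chi(M)=\int_M\frac{P_3(A+Q_t)}{J_t}\,dV\geq\int_M\frac{c\tr Q_t-C}{J_t}\,dV,
\end{equation*}
with $c,C$ independent of $t$. Let $\psi_t$ be the positive multiple of $J_t^{-1/2}$ with $\int_M\psi_t^2\,dV=1$. By \eqref{trace},
\begin{equation*}
\int_M\left(t\beta\psi_t^2+\tfrac43|\partial\psi_t|^2\right)dV\leq\frac Cc.
\end{equation*}
Thus the functions $\psi_t$ are bounded in $W^{1,2}(M)$. By Rellich's theorem, along a sequence $t\to\infty$ they converge in $L^2$ and almost everywhere to a function $\psi$ of norm one. Fatou's lemma gives $\int_M\beta\psi^2\,dV=0$. Consequently, $\beta$ vanishes on a set of positive measure.\par
Let $r$ be the maximal rank of $\theta$. The rank equals $r$ outside a proper analytic subset. Hence there is a coordinate ball in $\tilde M$ on which $\theta_1,\ldots,\theta_r$ are independent and in which $\beta$ vanishes on a set of positive measure. The holomorphic functions $\theta_1\wedge\ldots\wedge\theta_r\wedge\partial_k\theta_i$ then vanish on the whole ball. So the span of $\theta_1,\ldots,\theta_r$ is constant there. By the identity theorem, $\theta$ takes its values in this fixed $r$-dimensional space on all of $\tilde M$.\par
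It follows that the affine span of $u(\tilde M)$ has finite dimension. The group $\pi_1(M)$ acts on it by affine maps. If this action had finite image, then $u$ would descend to a compact cover of $M$ and would be constant. The affine group of a finite-dimensional space is linear, so we are in case (1).\par
\medskip
Step 2. We show that $\chi(M)<0$ if $M$ has a multivalued one-form. The following proposition holds in all dimensions. The degeneration in its proof is that of \cite{Behrend} and \cite{DW}.

\begin{proposition}\label{zeros}
Let $M$ be an $n$-dimensional projective manifold with a K\"ahler metric of negative holomorphic sectional curvature. Suppose that $M$ has a multivalued one-form $\Gamma$ whose zero set $Y$ is non-empty and of dimension at most two. Then $(-1)^n\chi(M)>0$.
\end{proposition}
\begin{proof}
On a desingularization of $\Gamma$, the tautological one-form of $T^*M$ is holomorphic and therefore closed. Thus $\Gamma$ is Lagrangian for the holomorphic symplectic form $\Omega$ of $T^*M$. It is the image of a section of the pullback of $T^*M$ to $\Gamma$. Hence its intersection number with the zero section is $(-1)^nm\chi(M)$, where $m$ is the degree of $\Gamma$ over $M$.\par
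As $s\to0$, the dilates $s^{-1}\Gamma$ specialize to the normal cone $\Lambda\subset T^*M$ of the scheme $Y$ in $\Gamma$. This is a non-zero effective conic cycle of dimension $n$ lying over $Y$. It has the same intersection number with the zero section as $\Gamma$ (see \cite[Chapters 5 and 6]{Fulton}).\par
The components of $\Lambda$ are Lagrangian. Indeed, we have $\Omega\wedge ds=0$ on the normalized total space of the degeneration. At a general point of any component of the special fiber, this space is smooth and $s=y^k$ for a local coordinate $y$. Hence $\Omega\wedge dy=0$, and $\Omega$ restricts to zero on $\{y=0\}$.\par
An irreducible conic Lagrangian subvariety of $T^*M$ is a conormal variety. So $\Lambda=\sum m_V[T^*_VM]$ is a non-empty sum with $m_V>0$ and $V\subset Y$. By Proposition \ref{mather},
\begin{equation*}
(-1)^nm\chi(M)=\sum m_Ve(V)>0.\qedhere
\end{equation*}
\end{proof}

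On a threefold, the condition on $\dim Y$ is automatic. It remains to find, starting from any multivalued one-form $\Gamma$, one that has a zero. Let $\Sigma$ be the normalization of $M$ in the Galois closure of the function field of $\Gamma$, and let $G$ be the Galois group. Then $G$ faithfully permutes the maps $\alpha_1,\ldots,\alpha_m:\Sigma\to\Gamma\subset T^*M$ over $M$.\par
If some $\gamma\neq1$ in $G$ has a fixed point, choose $i$ with $\alpha_i\circ\gamma\neq\alpha_i$. The image of $\alpha_i\circ\gamma-\alpha_i$ is then a multivalued one-form with a zero.\par
Otherwise $G$ acts freely. In this case, $\Sigma\to M$ is unramified, $K_\Sigma$ is ample, and $\alpha_1$ is a holomorphic one-form on $\Sigma$. It has a zero, and hence so does $\Gamma$, by the following theorem of Popa and Schnell \cite{PS}.

\begin{theorem}\label{ps}
Every holomorphic one-form on a projective manifold of general type has a zero.
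\end{theorem}

Step 3. From now on, we assume that we are in case (1) and that $M$ has no multivalued one-form. In particular, no finite unramified cover of $M$ has positive first Betti number. Following \cite[Section 4]{BKT}, we produce a non-constant period map. We need two known results. The first comes from the harmonic maps to buildings of Gromov-Schoen \cite{GS} and their spectral covers (see \cite{Katzarkov} and \cite[Section 3]{Eyssidieux}). The second is due to Simpson \cite[Theorem 5]{Simpson}.

\begin{theorem}\label{nonabelian}
Let $M$ be a projective manifold.
\begin{enumerate}
\item If $\pi_1(M)$ has a semisimple representation with unbounded image over a finite extension of $\QQ_p$, then $M$ has a multivalued one-form.
\item A rigid irreducible complex representation of $\pi_1(M)$ is a direct factor of the complexified monodromy of a polarized rational variation of Hodge structure.
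\end{enumerate}
\end{theorem}

By part (1), the traces of all representations of $\pi_1(M)$ over $\overline{\QQ}_p$ have absolute value at most one. The $GL_r$-character variety is affine, and traces generate its coordinate ring. Its $\overline{\QQ}_p$-points therefore form a bounded set, so it is finite. In other words, all irreducible representations are rigid.\par
Now let $\rho$ be a representation with infinite image. If its semisimplification had finite image, then a subgroup of finite index would map onto a non-trivial finitely generated unipotent group, and hence onto $\mathbb Z$. This has been excluded. So some irreducible constituent of $\rho$ has infinite image. By part (2), $M$ carries a polarized rational variation of Hodge structure with infinite monodromy group. This group is finitely generated and acts semisimply. It is bounded at every prime by part (1), so it preserves a lattice.\par
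Passing to a finite unramified cover of $M$ does not change the sign of $\chi(M)$. We may thus assume that the monodromy group $\Pi$ is torsion free. Let $D$ be the period domain. Then $N=\Pi\backslash D$ is a complex manifold, and we have the period map
\begin{equation*}
f:M\to N.
\end{equation*}
It is not constant, because the stabilizer in $\Pi$ of a point of $D$ is finite. Hence all fibers of $f$ have dimension at most two.\par
Every irreducible subvariety $V\subset f(M)$ is horizontal. On a horizontal submanifold, the standard invariant metric of $D$ induces a K\"ahler metric with negative holomorphic sectional curvature and semi-negative bisectional curvature (\cite{GrS}, \cite{Lu}). By Proposition \ref{mather},
\begin{equation}\label{horizontal}
e(V)>0\quad\text{for every irreducible subvariety }V\subset f(M).
\end{equation}\par
\medskip
Step 4. We compute $\chi(M)$ on $N$, by means of the index theorem of Dubson and Kashiwara (\cite{Kashiwara}, see also \cite[Chapters 4 and 5]{Dimca}). We write $\phi_h$ for the vanishing cycle functor of a holomorphic function $h$, shifted so as to preserve perverse sheaves.

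\begin{theorem}\label{index}
Let $\cF$ be a bounded constructible complex with compact support on a complex manifold $N$, and let $\sum n_V[T^*_VN]$ be its characteristic cycle. Then
\begin{equation*}
\chi(N,\cF)=\sum n_Ve(V).
\end{equation*}
If $\cF$ is a non-zero perverse sheaf, then the $n_V$ are non-negative and not all zero.
\end{theorem}

We apply this to $\cF=Rf_*\QQ_M[3]$, for which $\chi(N,\cF)=-\chi(M)$. This complex need not be perverse. We claim that, nevertheless, all $n_V$ are non-negative.\par
Choose Whitney stratifications of $M$ and $N$ such that $f$ maps strata submersively to strata. Each $V$ with $n_V\neq0$ is the closure of a stratum in $f(M)$. Let $z$ be a point of this stratum. Let $\xi$ be a covector at $z$ that is conormal to $V$ and does not lie in the closure of the conormal bundle of any other stratum. Choose a holomorphic function $h$ near $z$ with $h(z)=0$ and $dh(z)=\xi$, such that $h|_V$ has a non-degenerate critical point at $z$. Then $n_V$ is the Euler characteristic of the stalk $(\phi_h\cF)_z$. Vanishing cycles commute with proper direct images, so
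\begin{equation*}
n_V=\chi\big(f^{-1}(z),\phi_{h\circ f}\QQ_M[3]\big).
\end{equation*}
If $x$ is a critical point of $h\circ f$, then $dh$ is conormal at $f(x)$ to the stratum through $f(x)$. After shrinking the domain of $h$, this forces $f(x)=z$. Hence the perverse sheaf $\phi_{h\circ f}\QQ_M[3]$ is supported in the compact set $f^{-1}(z)$. It extends by zero to a perverse sheaf on $M$ whose support has dimension at most two. Theorem \ref{index} on $M$ and Proposition \ref{mather} now give $n_V\geq0$, as claimed.\par
For $V=f(M)$, the coefficient is $n_V=(-1)^{\dim F}\chi(F)$, where $F$ is a general fiber of $f$. This is positive, by Proposition \ref{mather} applied to the components of $F$. Together with \eqref{horizontal}, we obtain
\begin{equation*}
-\chi(M)=\sum n_Ve(V)>0.
\end{equation*}
This settles case (1). By Step 1, the proof of Theorem \ref{mthm} is complete.

\section{Proofs of Theorems \ref{alb_thm} and \ref{perv_thm}}
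\subsection{The Albanese map: Proof of Theorem \ref{alb_thm}}
As before, $M$ is projective and $K_M$ is ample. Let $a:M\to T$ be the Albanese map and $q=\dim T$. Since $n\geq3$, the hypothesis implies $q>0$. Choose finite algebraic stratifications of $M$ and $T$ such that $a$ maps strata submersively to strata.\par
The union of the conormal bundles of the strata of $T$ is a $q$-dimensional constructible subset of $T^*T=T\times H^0(T,\Omega_T^1)$. A general non-zero form $\alpha\in H^0(T,\Omega^1_T)\cong\CC^q$ therefore has only finitely many preimages in this union. If $a^*\alpha$ vanishes at $x$, then $(a(x),\alpha)$ is such a preimage. So the zero set of $a^*\alpha$ lies in finitely many fibers of $a$ and has dimension at most two. It is non-empty by Theorem \ref{ps}. Proposition \ref{zeros}, applied to the graph of $a^*\alpha$, gives $(-1)^n\chi(M)>0$.

\subsection{Perverse sheaves: Proof of Theorem \ref{perv_thm}}
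The subvarieties $V$ in the characteristic cycle of the sheaf lie in its support, so they have dimension at most two. Their regular parts inherit K\"ahler metrics of negative holomorphic sectional curvature. Hence $e(V)>0$ by Proposition \ref{mather}, and the assertion follows from Theorem \ref{index}.

\begin{remark}
For a threefold as in Theorem \ref{mthm}, we also have $e(M)=-\chi(M)>0$. The same argument then shows that every non-zero perverse sheaf on $M$ has positive Euler characteristic.
\end{remark}

\section{Alternative approaches}
\subsection{The pointwise approach}\label{pointwise}
One might hope to prove Theorem \ref{mthm} for all threefolds by showing that $P_3(A)>0$ whenever $A$ is $H$-positive. Pointwise arguments of this kind are known to be problematic from real dimension six on (see \cite{Geroch}, \cite{BP}), and this one fails. Consider the tensor
\begin{equation*}
A_{i\bar jk\bar l}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}-\tau\,\delta_{ik}\delta_{jl}
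\end{equation*}
on $\CC^3$. We have $A(v\otimes v)=2|v|^4-\tau|\sum v_i^2|^2$, so $A$ is $H$-positive for $\tau<2$. It is in the normal form of Lemma \ref{normal}, which is all that the homogeneous formula \eqref{integral} requires. For a unit vector $v$,
\begin{equation*}
\sigma_1=4-\tau,\qquad\sigma_2=3-\tau+\sigma_3,\qquad\sigma_3=2-2\tau+\tau\Big|\sum v_i^2\Big|^2.
\end{equation*}
The mean value of $|\sum v_i^2|^2$ is $\frac12$. Therefore
\begin{equation*}
P_3(A)=6(4-3\tau+2\tau^2-\tau^3),
\end{equation*}
which is negative for $\tau=\frac95$. In particular, the constant $C$ in Proposition \ref{key} cannot be dropped.

\subsection{Use of the canonical line bundle}
In dimension two, every minimal surface of general type has positive Euler characteristic. The corresponding statement fails for threefolds, even when the first Betti number is positive.\par
Let $B$ be the smooth projective curve $y^3=x^6-1$, and let $B'$ be the triple cover of an elliptic curve obtained by taking the cube root of a reduced divisor of degree three. Both curves have Euler characteristic $-6$. The group of cube roots of unity acts on them with six and three fixed points, respectively, by the same character on all tangent spaces at these points. The quotient of $B\times B\times B'$ by the diagonal action has $108$ singular points of type $\frac13(1,1,1)$. Blowing them up gives a crepant resolution $M$, with one projective plane over each point. Then $K_M$ is nef and big, $M$ maps onto the elliptic curve, and
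\begin{equation*}
\chi(M)=\frac{-216-108}{3}+3\cdot108=216>0.
\end{equation*}
We do not know whether the curvature assumption in Theorem \ref{mthm} can be weakened to Brody hyperbolicity or to the ampleness of $K_M$.

\end{document}
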